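\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\halmoss}{\hfill$\Diamond$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[The integral test for the first gap]{An elementary proof of the integral test for the first gap of a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the time at which an inhomogeneous Poisson process begins its first gap of length at least $\ell$. Asmussen, Ivanovs and R\o nn-Nielsen used Palm calculus to obtain an integral test for $D<\infty$ a.s. We give a short proof of the full test from void probabilities and independence alone. Time is cut into cells of equal intensity mass. The integral then becomes a series, and each direction of the test takes one inequality. We also shorten the proof of their theorem on the tail of $D$ for decreasing rates, and weaken its hypothesis.
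\end{abstract}

\maketitle

\section{Introduction}

Let $0<T_1<T_2<\cdots$ be the epochs of a Poisson process $\N$ with rate function $\mu(t)$, put $T_0=0$, and fix $\ell>0$. The subject of this note is the time
\[D\ =\ \min\{T_n:\,T_{n+1}-T_n\ge\ell\}\]
at which the first long gap begins. If the epochs are failures, each of which forces a task of length $\ell$ to start over, then the task is completed at time $D+\ell$; see \cite{A5} for such models. A growing failure rate may prevent completion altogether. Asmussen, Ivanovs and R\o nn-Nielsen \cite[Thm.~3.1]{AIRN} determined exactly when: with $M(a,b)=\int_a^b\mu(t)\,\dd t$, one has $\PP(D=\infty)>0$ if and only if $M(0,\infty)=\infty$ and
\[I\ =\ \int_0^\infty\e^{-M(t,t+\ell)}\mu(t)\,\dd t\]
is finite. No monotonicity or smoothness of $\mu$ is required.

The proof in \cite{AIRN}, the only one known to us, works at the random epochs and so relies on Slivnyak's formula. That formula supplies an integral equation for the law of $D$ and the mean number of late gaps. When $I<\infty$, one must further find a set of favourable starting times of positive Lebesgue measure, and disintegrate over the position of an epoch in that set. The closest other argument is due to Gabrysch and Th\"ornblad \cite{GT}, who treat void intervals of the form $(T_n,2T_n+R)$ by Campbell's theorem and the conditional Borel--Cantelli lemma. Their method decides whether there are infinitely many gaps; in the present problem one would still have to pass from finitely many gaps to none. The sequel \cite{AIS} to \cite{AIRN} concerns a different question, the limit law of the longest gap.

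Here the process is inspected only at deterministic times $t_n$, defined by $M(0,t_n)=cn$. In Section~\ref{sec:calc} we note that this turns $I$ into a series, however irregular $\mu$ may be. The test follows in Section~\ref{sec:finite}, by adding the probabilities of disjoint events in one direction and by a union bound in the other. There is no Palm formula, no equation for the law of $D$, no selection of favourable times and no conditioning at a random time.

Two broad ideas are retained from \cite{AIRN}: bounding the law of $D$ from below in terms of $\PP(D=\infty)$, and joining a gap-free beginning to a gap-free remainder. Passing to a subsequence adapted to the distribution is a familiar device for integral tests, used for instance by Klass \cite{K84,K85} for partial maxima. What is specific to our proof is that a single cell of mass $c$ separates past from future in both directions of the test, and alters void probabilities by at most a factor $\e^c$.

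Section~\ref{sec:short} treats the other theorem of \cite{AIRN}, on the logarithmic tail asymptotics of $D$ when $\mu$ decreases to $0$. There we keep the two bounding events of \cite{AIRN} and simplify their evaluation.

\subsubsection*{Preliminaries}
Our standing assumptions are those of \cite{AIRN}: $\mu$ is positive almost everywhere and $M(0,t)<\infty$ for all $t<\infty$. If there are only $n$ epochs we put $T_{n+1}=\infty$, and $\min\emptyset=\infty$. Write $M(B)=\int_B\mu(t)\,\dd t$. A set is \emph{occupied} if it contains a point of $\N$, and \emph{void} otherwise. We use two properties of $\N$: a Borel set $B$ is void with probability $\e^{-M(B)}$, and the restrictions of $\N$ to disjoint sets are independent.

Call $W_t=(t,t+\ell)$ the \emph{window} at $t$. Then
\begin{equation}\label{eq:D}
D\ =\ \min\{t\ge0:\,W_t\text{ is void}\}.
\end{equation}
Indeed, $W_D$ is void when $D<\infty$; and if $W_t$ is void, the last $T_n\le t$ satisfies $T_{n+1}\ge t+\ell$, so that $D\le t$.

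\section{First calculations}\label{sec:calc}

Suppose that $M(0,\infty)=\infty$ and let $c>0$. Define $0=t_0<t_1<\cdots$ by $M(0,t_n)=cn$, so that the \emph{cells} $C_n=(t_{n-1},t_n]$ have mass $c$ and partition $(0,\infty)$. Let $v(t)=\e^{-M(t,t+\ell)}$ be the probability that $W_t$ is void, and put $v_n=v(t_n)$.

\begin{Prop}\label{prop:series}
For every $c>0$,
\[c\,\e^{-c}\sum_{n\ge1}v_n\ \le\ I\ \le\ c\,\e^{c}\sum_{n\ge0}v_n\,.\]
\end{Prop}
\begin{proof}
For $s\le t$ we have $W_s\subseteq(s,t]\cup W_t$, and so $v(t)\le\e^{M(s,t)}v(s)$. Hence $\e^{-c}v_n\le v(t)\le\e^cv_{n-1}$ for $t\in C_n$. Integrate over $C_n$ with respect to $\mu(t)\,\dd t$ and sum over $n$.
\end{proof}

\section{Finiteness of $D$}\label{sec:finite}

We can now prove the integral test \cite[Thm.~3.1]{AIRN}.

\begin{Th}\label{thm:test}
$\PP(D=\infty)>0$ if and only if $M(0,\infty)=\infty$ and $I<\infty$.
\end{Th}
\begin{proof}
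If $M(0,\infty)<\infty$, then $\PP(D\le t)\ge v(t)\to1$ by \eqref{eq:D}. So let $M(0,\infty)=\infty$, and consider the events
\[A_n\ =\ \{D>t_{n-1}\text{ and }C_n\text{ is occupied}\}.\]
Equivalently, $A_n$ says that $C_n$ contains an epoch $T_j$ with $T_i-T_{i-1}<\ell$ for all $1\le i\le j$. Thus $A_n$ is independent of $\N\cap(t_n,\infty)$.

\smallskip
Suppose that $\PP(D=\infty)>0$, and take $c$ so large that $\delta=\PP(D=\infty)-\e^{-c}$ is positive. Since $C_n$ is void with probability $\e^{-c}$, we have $\PP(A_n)\ge\delta$. If $A_n$ occurs and $W_{t_n}$ is void, then $D\in C_n$. Therefore
\begin{equation}\label{eq:necessary}
\PP(D\in C_n)\ \ge\ \PP(A_n)\,v_n\ \ge\ \delta v_n\,.
\end{equation}
Summing gives $\sum_{n\ge1}v_n\le1/\delta$, and so $I<\infty$ by Proposition~\ref{prop:series}.

\smallskip
Conversely, suppose that $I<\infty$ and fix any $c>0$. By Proposition~\ref{prop:series} there is a $k\ge1$ with $\e^c\sum_{n\ge k}v_{n-1}<1$. Every window $W_t$ with $t\in C_n$ contains the set $J_n=W_{t_{n-1}}\setminus C_n$, which lies in $(t_n,\infty)$ and is void with probability at most $\e^cv_{n-1}$. By \eqref{eq:D}, we have $D=\infty$ if $A_k$ occurs and all $J_n$, $n\ge k$, are occupied. Independence and the union bound give
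\begin{equation}\label{eq:sufficient}
\PP(D=\infty)\ \ge\ \PP(A_k)\Bigl(1-\e^c\sum_{n\ge k}v_{n-1}\Bigr).
\end{equation}
To see that $\PP(A_k)>0$, cut $C_1,\ldots,C_k$ into finitely many intervals with lengths in $(0,\ell/2)$. These are disjoint and have positive mass, so with positive probability all of them are occupied, and then $A_k$ occurs.
\end{proof}

The next two remarks are by-products and are not needed for the theorem.

\begin{Rem}\rm
The argument in \cite{AIRN} also yields $\PP(D=\infty)\le1/(1+I)$. Nothing is lost in this respect, since the cells give $\PP(D=\infty)\le\e^{-I}$. (This bound can also be read off from the delay differential equation in \cite{AIRN}.)

We may assume $M(0,\infty)=\infty$. Given that $C_n$ is void, $\N$ has the unconditional law of $\N\setminus C_n$, and by \eqref{eq:D} deleting epochs cannot increase $D$. It follows that $\PP(A_n)\ge(1-\e^{-c})\PP(D>t_{n-1})$, which is an elementary case of Harris's inequality. The first inequality in \eqref{eq:necessary} then gives
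\[\PP(D>t_n)\ \le\ \bigl(1-(1-\e^{-c})v_n\bigr)\,\PP(D>t_{n-1}).\]
Iterating from $\PP(D>0)=1-v_0$ and using Proposition~\ref{prop:series}, we find
\[\PP(D=\infty)\ \le\ \exp\Bigl\{-(1-\e^{-c})\sum_{n\ge0}v_n\Bigr\}\ \le\ \exp\Bigl\{-\frac{1-\e^{-c}}{c\,\e^c}\,I\Bigr\}.\]
Now let $c\downarrow0$.\halmoss
\end{Rem}

\begin{Rem}\rm
Theorem~\ref{thm:test} remains true, with $I=\int v\,\dd M$, for every atomless intensity measure $M$ which is finite on bounded sets and satisfies $M(W_t)>0$ for all $t\ge0$. The last condition cannot be dropped, because $M(W_t)=0$ forces $D\le t$ a.s.

Take $t_n$ to be the least solution of $M(0,t_n)=cn$. Only $\PP(A_k)>0$ needs a new justification. Each window contains a compact interval of positive mass, and this interval also lies in all nearby windows. By compactness of $[0,t_{k-1}]$, the event $A_k$ therefore occurs once $C_k$ and finitely many such intervals are occupied. This has positive probability: split these intervals at all their endpoints, and require an epoch in each piece of positive mass.\halmoss
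\end{Rem}

\section{Short tail asymptotics}\label{sec:short}

The following result contains \cite[Thm.~5.1]{AIRN}. There it is assumed that $\sum_{i=1}^n\log\mu(ic)\sim-c^\rho f(n)$ for every $c>0$, whereas we need only $c=\ell$. The one external fact used is the uniform convergence theorem \cite[Thm.~1.5.2]{BGT}: if $f$ is regularly varying with index $\alpha$, then $f(\lambda t)/f(t)\to\lambda^\alpha$ as $t\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.

\begin{Th}\label{thm:short}
Let $\mu$ be eventually non-increasing, and let $f$ be regularly varying with index $\alpha\ge1$ and $f(t)/t\to\infty$. Suppose that, for some $\rho\in\RR$,
\[S(n)\ :=\ -\sum_{i=1}^n\log\mu(i\ell)\ \sim\ \ell^\rho f(n),\qquad n\to\infty.\]
Then $-\log\PP(D>t)\sim\ell^{\rho-\alpha}f(t)$ as $t\to\infty$.
\end{Th}
\begin{proof}
Fix $\epsilon\in(0,\ell/2)$ and put $h=\ell-\epsilon$. Since $S(n)/n\to\infty$, we have $\mu(t)\to0$. Choose $k\ge1$ such that $\mu$ is non-increasing and at most $1/\ell$ on $[kh,\infty)$.

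If $D>t$, the disjoint windows $W_{i\ell}$, $k\le i\le t/\ell$, are all occupied. The $i$th of them is occupied with probability at most $M(W_{i\ell})\le\ell\mu(i\ell)$.

On the other hand, $D>t$ if the disjoint intervals $K_i=(ih,ih+\epsilon)$, $0\le i\le\lceil t/h\rceil$, are all occupied, because $W_s\supseteq K_{\lceil s/h\rceil}$ for every $s\ge0$. For $i\ge k$ we have $K_i\subseteq[kh,i\ell]$, so $K_i$ is occupied with probability at least $1-\e^{-\epsilon\mu(i\ell)}\ge\epsilon\mu(i\ell)/2$.

Let $p>0$ be the probability that $K_0,\ldots,K_{k-1}$ are occupied. For large $t$, independence gives
\[p\prod_{i=k}^{\lceil t/h\rceil}\frac{\epsilon}{2}\,\mu(i\ell)\ \le\ \PP(D>t)\ \le\ \prod_{i=k}^{\lfloor t/\ell\rfloor}\ell\,\mu(i\ell),\]
and hence, with constants depending on $\epsilon$,
\[S\bigl(\lfloor t/\ell\rfloor\bigr)-\Oh(t)\ \le\ -\log\PP(D>t)\ \le\ S\bigl(\lceil t/h\rceil\bigr)+\Oh(t).\]
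After division by $f(t)$, the left side tends to $\ell^{\rho-\alpha}$ and the right side to $\ell^\rho h^{-\alpha}$. Letting $\epsilon\downarrow0$ finishes the proof.
\end{proof}

\begin{Rem}\rm
The intervals $W_{i\ell}$ and $K_i$ come from the proof of \cite[Lemma~5.1]{AIRN}. The simplification is the observation that $K_i$ lies to the left of $i\ell$, so that the same values $\mu(i\ell)$ appear in both products. This removes the intermediate lemma, the rescaling to $\ell=1$ and the hypothesis for $c\ne\ell$.\halmoss
\end{Rem}

\end{document}
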